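# Global strong solutions of the Navier–Stokes–Korteweg system with large data: the dispersive regime and the critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness and exponential convergence to equilibrium, for arbitrarily large data, for the periodic Navier–Stokes–Korteweg system with viscosities $\nu\rho^\alpha$, $2\nu(\alpha-1)\rho^\alpha$ and capillarity $\varepsilon^2\alpha^2\rho^{2\alpha-3}$. The admissible ratios $\varepsilon/\nu$ extend into the dispersive regime $\varepsilon>\nu$ in dimensions two and three. In dimension two we treat every $\alpha\in[\frac12,1]$, and at $\alpha=\frac12$ all $\nu,\varepsilon>0$ are allowed. In dimension three we reach and include the energy-critical pressure exponent $\gamma=6\alpha-3$.

## 1. Introduction

On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, $N\in\{2,3\}$, consider

$$
\begin{aligned}
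&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}(2\mu\,\mathbb Du)+\nabla(\lambda\operatorname{div}u)+\rho\nabla\big(\kappa\Delta\rho+\tfrac12\kappa'|\nabla\rho|^2\big),
\end{aligned}\tag{1.1}
$$

where $\mathbb Du$ is the symmetric gradient, $\nu,\varepsilon>0$, and

$$
P=\rho^\gamma,\qquad \mu=\nu\rho^\alpha,\qquad \lambda=2\nu(\alpha-1)\rho^\alpha,\qquad \kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3}.
$$

The last term in (1.1) is the divergence of the Korteweg tensor. The physical constraint $2\mu+N\lambda\ge0$ reads $\alpha\ge1-1/N$. We put $\delta=\varepsilon/\nu$.

A *strong solution* on $[0,T]$ is a solution with $\rho>0$ and

$$
\begin{aligned}
&\rho\in C_tH^3\cap L^2_tH^4, &&\rho_t\in C_tH^1\cap L^2_tH^2,\\
&u\in C_tH^2\cap L_t^2H^3, &&u_t\in L_t^\infty L^2\cap L_t^2H^1 .
\end{aligned}
$$

### Previous results

Huang, Meng and Zhang [HMZ] obtained global strong solutions with large data for $\alpha=\delta=1$. Gu, Huang, Meng and Zhou [GHMZ] treated

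$$
N=2,\quad \tfrac{\sqrt5-1}{2}<\alpha<1,\qquad\text{and}\qquad N=3,\quad \tfrac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}<\alpha<1 .
$$

These lower bounds are about $0.618$ and $0.778$. They assume $\gamma\ge1$, with $\gamma<5\alpha-\frac73$ if $N=3$. They also assume $\delta\le 1$ and

$$
\frac{2\alpha}{1-\alpha}<\frac{4(1-\beta)(N\alpha-N+1)}{\big(\beta+\sqrt N(1-\alpha)(1-\beta)\big)^2},\qquad \beta=\sqrt{1-\delta^2}.\tag{1.2}
$$

This forces $0.96<\delta\le1$; see [GHMZ, Remark 1.3].

The best result on the torus that I know is due to Huang and Meng [HM]. For the same $\alpha$ and $\delta$, they raise the three-dimensional bound to

$$
\gamma<\gamma_{HM}(\alpha):=\frac{111\alpha^2-122\alpha+33}{21\alpha-13}.
$$

They also prove time-uniform density bounds and convergence to equilibrium, with no rate stated. For $\alpha=\delta=1$ they allow $\gamma<\frac{11}4$ in 3D, and they leave open a time-uniform lower bound for the density.

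For $\alpha=\delta=1$, Li, Lü and Zhou [LLZ] reach $\gamma<3$ in bounded domains with nonnegative boundary curvature. They note that their bootstrap stops at $\gamma=3$. Whole-space results are in [HGL, HLZ, GHL]. All these works assume $\varepsilon\le\nu$.

### The result

Let $\alpha_*=0.6766\ldots$ be the unique real root of $4\alpha^3-2\alpha^2+\alpha-1$.

**Theorem.** *Let $\gamma\geq1$ if $N=2$, and $1\le\gamma\le6\alpha-3$ if $N=3$. Assume one of the following.*

- **(A)** *$N=2$, $\ \frac12<\alpha<1$, and $\ 2\alpha-1<\delta<\dfrac1{\alpha\sqrt{2\alpha-1}}$.*
- **(B)** *$N=3$, $\ \alpha_*<\alpha<1$, and $\ 2\alpha-1<\delta<\sqrt{\dfrac{3\alpha-2}{\alpha(2\alpha-1)^3}}$.*
- **(C)** *$N=2$, $\ \alpha=\frac12$, and $\delta>0$ is arbitrary.*
- **(D)** *$N\in\{2,3\}$ and $\alpha=\delta=1$.*

*Then for all $\rho_0\in H^3$ with $\min\rho_0>0$ and all $u_0\in H^2$, system (1.1) has a unique global strong solution. With $\bar\rho=\int\rho_0$ and $\bar u=\bar\rho^{-1}\int\rho_0u_0$, it satisfies, for all $t\ge0$,*

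$$
C^{-1}\le\rho\le C,\qquad \|\rho(t)-\bar\rho\|_{H^3}+\|u(t)-\bar u\|_{H^2}\le Ce^{-ct}.
$$

*The constants $c,C>0$ depend only on the parameters and the initial data.*

**What is new.**

1. *The dispersive regime.* The upper limits for $\delta$ in (A) and (B) always exceed $1$. In (B) this follows from
$$3\alpha-2-\alpha(2\alpha-1)^3=2(1-\alpha)(4\alpha^3-2\alpha^2+\alpha-1).$$
The case $\varepsilon>\nu$ was raised as an open question in [GHMZ, Remark 1.5]. For example, $N=2$, $\alpha=\frac34$ allows $0.5<\delta\le1.88$, and $N=3$, $\alpha=\frac45$ allows $0.6<\delta\le1.52$.

2. *The viscosity exponent.* In 2D we cover the interval $(\frac12,\frac{\sqrt5-1}2]$ and the endpoint $\frac12$, both left open in [GHMZ, Remark 1.4]. In 3D the threshold drops from $0.778$ to $0.677$; the physical limit is $\frac23$.

3. *The critical pressure.* On $\mathbb R^3$, system (1.1) is invariant under
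$$(\rho,u)\mapsto(A\rho,A^{\frac{\gamma-1}2}u)(A^{\gamma-\alpha}t,A^{\frac{\gamma+1-2\alpha}2}x).$$
This multiplies the energy by $A^{(6\alpha-3-\gamma)/2}$. So $\gamma=6\alpha-3$ is energy-critical, and it is included. For the quantum Navier–Stokes system (D), this is $\gamma=3$.

4. *Large time.* We obtain an exponential rate. Case (D) gives the uniform lower bound asked for in [HM].

The theorem contains all the periodic results quoted above. Indeed, (1.2) gives $\beta^2<2(1-\alpha)\le4\alpha(1-\alpha)$, hence $\delta>2\alpha-1$. Moreover, in the range of [HM],

$$
6\alpha-3-\gamma_{HM}(\alpha)=\frac{(3\alpha-2)(5\alpha-3)}{21\alpha-13}>0 .
$$

I do not claim that the conditions on $\delta$ are necessary. Nothing is proved here for $\alpha>1$, or in 3D for $\alpha\le\alpha_*$ or $\gamma>6\alpha-3$.

### Method and credits

The earlier proofs estimate one effective velocity and then run an iteration on the density equation. We instead estimate the velocity and $w=\rho^{-1}\nabla\rho^\alpha$ together in $L^p(\rho\,dx)$. For $p=1/(1-\alpha)$,

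$$
\rho|w|^p=\alpha^p|\nabla\log\rho|^p, \tag{1.3}
$$

and $p>N$ exactly when $\alpha>1-1/N$. Morrey's inequality then gives both density bounds at once.

The following ideas are borrowed.

- The equation for $w$ and the quadratic entropy come from [BD, BDZ], and the augmented system from [BCNV, BGL].
- The two real effective velocities appear in [BH, GHMZ]. A complex velocity was used for the Euler–Korteweg system in [BDD].
- Lemma 3.1 is an $L^p$-dissipativity, or $p$-ellipticity, statement in the sense of [CM, CD, DLP]. The small mixed term in Proposition 3.2 imitates the Nazarov–Treil Bellman function used in [CD].
- Times of small dissipation are exploited in [HM]. The bound $\rho\in L^2_tL^\infty_x$ for $\alpha=1$ appears in [LLZ].
- The finite-time lower bound in case (D) is a variant of the logarithmic argument of [HMZ].

## 2. Reformulation and local theory

Write $\rho=\bar\rho\,\tilde\rho(st,x)$ and $u=s\tilde u(st,x)$ with $s=\nu\bar\rho^{\alpha-1}$, and then make a Galilean change of frame. We may thus assume

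$$
\nu=1,\quad\varepsilon=\delta,\quad \mu=\rho^\alpha,\quad P=a\rho^\gamma\ \ (a>0),\quad \int\rho=1,\quad\int\rho u=0 .
$$

Mass and momentum are conserved. In particular, $\rho(t,\cdot)$ always takes the value $1$ somewhere.

We write $\|\cdot\|_q$ for the $L^q$ norm, $(\nabla f)_{ij}=\partial_jf_i$, and $(\operatorname{div}Z)_i=\sum_j\partial_jZ_{ij}$. Real and complex matrices carry the real inner product $\langle Z,Z'\rangle=\operatorname{Re}\sum Z_{ij}\overline{Z'_{ij}}$. Put

$$
m=1-\alpha,\qquad \mathcal MZ=Z-m(\operatorname{tr}Z)\mathbb I,\qquad |Z|_{\mathcal M}^2=\langle\mathcal MZ,Z\rangle\ge(1-Nm)|Z|^2 .
$$

The operator $\mathcal M$ is self-adjoint and commutes with transposition. It is positive definite except in case (C), where it is the orthogonal projection onto trace-free matrices.

### The augmented system

Let $D_t=\partial_t+u\cdot\nabla$ and

$$
\phi=\alpha\int_1^\rho s^{\alpha-2}\,ds,\qquad w=\nabla\phi=\frac{\nabla\mu}\rho,\qquad v=u+w .
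$$

The matrix $\nabla w$ is symmetric. Taking the gradient of $\mu_t+\operatorname{div}(\mu u)=m\mu\operatorname{div}u$ gives

$$
\rho D_tw=-\operatorname{div}(\mu\mathcal M\nabla u^T).
$$

The viscous stress is $\mu\mathcal M(\nabla u+\nabla u^T)$. The capillary force equals

$$
\begin{aligned}
\delta^2\rho\nabla\big(\mu'(\rho)\operatorname{div}w+\tfrac12|w|^2\big)
&=\delta^2\big(\alpha\mu\nabla\operatorname{div}w-m\rho w\operatorname{div}w+\rho(\nabla w)w\big)\\
&=\delta^2\operatorname{div}(\mu\mathcal M\nabla w).
\end{aligned}
$$

Therefore $U=(v,w)$ satisfies

$$
\begin{gathered}
\rho D_tU+(\nabla P,0)=\operatorname{div}(\mu\,\mathcal A\nabla U),\\
\mathcal A(V,W)=\big(\mathcal M(V+(\delta^2-1)W),\ \mathcal M(W-V^T)\big).
\end{gathered}\tag{2.1}
$$

If $\beta\in\mathbb C$ and $\beta^2=1-\delta^2$, then $z_\beta=v-\beta w$ satisfies

$$
\rho D_tz_\beta+\nabla P=\operatorname{div}(\mu\,\mathcal K_\beta\nabla z_\beta),\qquad \mathcal K_\beta Z=\mathcal M(Z+\beta Z^T).\tag{2.2}
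$$

On pairs of vectors we use the Euclidean norm $|U|^2=|v|^2+(1+\delta^2)|w|^2$, and likewise on pairs of matrices. If $X=(V,W)$ with $W$ symmetric, then

$$
\langle\mathcal AX,X\rangle=|V-W|_{\mathcal M}^2+\delta^2|W|_{\mathcal M}^2 .\tag{2.3}
$$

Finally, set $b=\rho^{\alpha-1}=1-\frac m\alpha\phi$ and $\mathcal LU=\operatorname{div}(\mathcal A\nabla U)$. Dividing (2.1) by $\rho$ gives

$$
U_t=b\,\mathcal LU+R,\qquad R=(\mathcal A\nabla U)w-(\nabla U)u-\big(\tfrac{a\gamma}\alpha\rho^{\gamma-\alpha}w,\,0\big).\tag{2.4}
$$

**Lemma 2.1.** *Let $b$ be any Lipschitz function with $b\ge b_{\min}>0$, and let $F=(f,g)\in H^1$ with $\nabla g$ symmetric. Then*

$$
-\langle b\,\mathcal LF,F\rangle_{H^{-1},H^1}\ge c\|\nabla F\|_2^2-C\big\||\nabla b||F|\big\|_2^2,
$$

*where $c,C>0$ depend only on $N,\alpha,\delta,b_{\min}$.*

*Proof.* For any vector field $h$,
$$(\operatorname{div}h)^2-\langle\nabla h,\nabla h^T\rangle=\operatorname{div}(h\operatorname{div}h-(\nabla h)h).$$
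Hence
$$\int b|\nabla h|_{\mathcal M}^2\ge\alpha\int b|\nabla h|^2-C\int|\nabla b||h||\nabla h|.$$
Integrate by parts in the pairing and use (2.3). Then apply the last inequality to $h=f-g$ and $h=g$, and use Young's inequality. ∎

The local theory in [GHMZ] does not cover $\delta>1$ or case (C), so we give a proof.

**Proposition 2.2.** *There is a unique local strong solution. Its lifespan is bounded below in terms of the parameters and an upper bound for $\|\rho_0\|_{H^3}+\|u_0\|_{H^2}+\|1/\rho_0\|_\infty$.*

*Proof.* Use $(v,\phi)$ as unknowns, with $U=(v,\nabla\phi)$. System (1.1) is equivalent to the first block of (2.4) together with
$$\phi_t=\alpha b(\Delta\phi-\operatorname{div}v)-u\cdot\nabla\phi.$$
For $T\le1$ let

$$
\mathbb X_T=C_t(H^2\times H^3)\cap L_t^2(H^3\times H^4)\cap H_t^1(H^1\times H^2),\qquad \mathbb Y_T=L^2_t(H^1\times H^2).
$$

With $b_0=\rho_0^{\alpha-1}\in H^3$, consider the linear problem

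$$
v_t-b_0(\mathcal LU)_1=f,\qquad \phi_t-\alpha b_0(\Delta\phi-\operatorname{div}v)=g .
$$

It implies
$$U_t-b_0\mathcal LU=\big(f,\ \nabla g+\alpha(\Delta\phi-\operatorname{div}v)\nabla b_0\big).$$
For $|\ell|\le2$, Sobolev embedding gives
$$\|[\partial^\ell,b_0]\mathcal LU\|_2\le C\|U\|_{H^3},\qquad \|(\Delta\phi-\operatorname{div}v)\nabla b_0\|_{H^1}\le C\|U\|_{H^2}.$$
Apply $\partial^\ell$, test with $\partial^\ell U$, and use Lemma 2.1. This gives

$$
\frac d{dt}\|U\|_{H^2}^2+c\|U\|_{H^3}^2\le C\big(\|U\|_{H^2}^2+\|f\|_{H^1}^2+\|g\|_{H^2}^2\big).
$$

The mean of $\phi$ and the time derivatives are bounded directly from the equations. The same estimates hold for Fourier–Galerkin approximations. So the linear problem has a unique solution, and

$$
\|(v,\phi)\|_{\mathbb X_T}\le C_0\big(\|(v_0,\phi_0)\|_{H^2\times H^3}+\|(f,g)\|_{\mathbb Y_T}\big),
$$

with $C_0$ independent of $T\le 1$.

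The nonlinear problem corresponds to

$$
f=(b-b_0)(\mathcal LU)_1+R_1,\qquad g=\alpha(b-b_0)(\Delta\phi-\operatorname{div}v)-u\cdot\nabla\phi .
$$

Let $\mathcal B$ be the set of elements of $\mathbb X_T$ with the given initial value and norm at most $K=C_0(\|(v_0,\phi_0)\|_{H^2\times H^3}+1)$. On $\mathcal B$,

$$
\|\phi-\phi_0\|_{C_tH^2}\le KT^{1/2},\qquad \|\phi^1-\phi^2\|_{C_tH^2}\le T^{1/2}\|(v^1-v^2,\phi^1-\phi^2)\|_{\mathbb X_T}.
$$

Thus, for small $T$, the density $\rho$ is a well-defined smooth function of $\phi$ with values in a fixed compact subset of $(0,\infty)$.

Multiplication by an $H^2$ function is bounded on $H^1$ and on $H^2$. So the terms containing $b-b_0$ map $\mathcal B$ to $\mathbb Y_T$ with size and Lipschitz constant $O(T^{1/2})$. The other terms are bounded and Lipschitz from $\mathcal B$ into $C_t(H^1\times H^2)$, which gives the same factor $T^{1/2}$ in $\mathbb Y_T$.

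The contraction principle gives existence. The same estimate with a larger $K$, on short intervals, gives uniqueness. The remaining regularity of $\rho_t$ and $u_t$ follows from the equations. ∎

From now on $(\rho,u)$ is the maximal strong solution, defined on $[0,T_*)$. **Constants may depend on the parameters and the data, but never on $t$ or $T_*$.**

## 3. Homogeneous entropies

For $\Phi\in C^2(\mathbb R^{2N})$ define

$$
Q_\Phi(U;X)=\sum_{j=1}^N\Phi''(U)\big[(\mathcal AX)_{\cdot j},X_{\cdot j}\big].
$$

Testing (2.1) with $\Phi'(U)$ gives

$$
\frac d{dt}\int\rho\,\Phi(U)+\int\mu\,Q_\Phi(U;\nabla U)=-\int\nabla P\cdot\partial_v\Phi(U).\tag{3.1}
$$

This is legitimate because $U\in C_tH^2\cap H^1_tH^1$ on compact subintervals of $[0,T_*)$, and $H^2\subset L^\infty$.

In this section assume $1-1/N<\alpha\le1$, and put

$$
\sigma^2=\frac{1-Nm}{(1-m)(1-(N-1)m)}=\begin{cases}\dfrac{2\alpha-1}{\alpha^2},&N=2,\\[2mm]\dfrac{3\alpha-2}{\alpha(2\alpha-1)},&N=3.\end{cases}
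$$

We consider exponents $2<p<\infty$ such that

$$
\theta:=1-\frac2p<\min\Big\{\delta,\ \sigma,\ \frac\sigma\delta\Big\}.\tag{3.2}
$$

In cases (A) and (B), the upper limit for $\delta$ is $\sigma/(2\alpha-1)$, and it exceeds $1$. So (3.2) holds for $p=1/m$, for which $\theta=2\alpha-1$. In case (D), it holds for every $p>2$.

**Lemma 3.1.** *Assume (3.2) and let $\beta^2=1-\delta^2$. Let $\mathbb F=\mathbb R$ if $\delta\le1$, and $\mathbb F=\mathbb C$ if $\delta>1$. For a unit vector $e\in\mathbb F^N$, let $\Pi$ be the real-orthogonal projection of $\mathbb F^{N\times N}$ onto $\{e\otimes g:g\in\mathbb R^N\}$. There is $c_0>0$ such that, for all $e$ and $Z$,*

$$
q(Z):=\langle\mathcal K_\beta Z,\ Z+(p-2)\Pi Z\rangle\ge c_0|Z|^2 .
$$

*Proof.* By compactness it suffices to show $q(Z)>0$ for $Z\ne0$.

Let $\mathcal S$ be the self-adjoint part of $\mathcal K_\beta$. If $\delta\le1$, then $\beta\in(-1,1)$ and $\mathcal S=\mathcal K_\beta$. If $\delta>1$, then $\beta$ is purely imaginary, $\mathcal K_\beta^*=\mathcal K_{-\beta}$, and $\mathcal S=\mathcal M$. In both cases $\mathcal S$ is positive definite. Write $|Z|_{\mathcal S}^2=\langle\mathcal SZ,Z\rangle$.

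Put $G=\Pi Z$. If $G=0$, then $q(Z)=|Z|_{\mathcal S}^2>0$. Otherwise let $H=\mathcal S^{-1}\mathcal K_\beta^*G$. Thus $H=G$ in the real case and $H=G-\beta G^T$ in the complex case. Since $\sum G_{ji}\overline{G_{ij}}$ is real, in both cases
$$\langle H,G\rangle=|G|^2=\langle Z,G\rangle.$$
Completing the square gives

$$
q(Z)=\Big|Z+\frac{p-2}2H\Big|_{\mathcal S}^2-\frac{(p-2)^2}4|H|_{\mathcal S}^2,\qquad\Big\langle Z+\frac{p-2}2H,G\Big\rangle=\frac p2|G|^2 .
$$

By Cauchy–Schwarz, the first square is at least $p^2|G|^4/(4\langle\mathcal S^{-1}G,G\rangle)$. Hence $q(Z)>0$ whenever

$$
\theta^2\,|H|_{\mathcal S}^2\,\langle\mathcal S^{-1}G,G\rangle<|G|^4 .\tag{3.3}
$$

Since $G=e\otimes g$, the number $\tau=|\operatorname{tr}G|^2/|G|^2$ lies in $[0,1]$. Also $\mathcal M^{-1}G=G+\frac m{1-Nm}(\operatorname{tr}G)\mathbb I$. Therefore

$$
\begin{aligned}
\frac{\langle\mathcal MG,G\rangle\langle\mathcal M^{-1}G,G\rangle}{|G|^4}
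&=(1-m\tau)\Big(1+\frac{m\tau}{1-Nm}\Big)\\
&=1+\frac{m^2\tau(N-\tau)}{1-Nm}\le1+\frac{(N-1)m^2}{1-Nm}=\sigma^{-2}.
\end{aligned}\tag{3.4}
$$

*The complex case.* Here $|H|_{\mathcal M}^2=(1-\beta^2)|G|_{\mathcal M}^2=\delta^2|G|_{\mathcal M}^2$. So (3.3) follows from (3.4) and $\theta\delta<\sigma$.

*The real case.* Rotate so that $e=e_1$. Write $Z=Z'+Z''$, where $Z''$ consists of the entries $(1,j)$ and $(j,1)$ with $j\ge2$. The two corresponding subspaces are orthogonal and invariant under $\mathcal K_\beta$ and $\Pi$. Hence $q(Z)=q(Z')+q(Z'')$, and we may treat them separately.

On the first subspace, $G$ is a multiple of $e_1\otimes e_1$. On symmetric matrices, $\mathcal S=(1+\beta)\mathcal M$. So (3.3) follows from (3.4) and $\theta<\sigma$.

On the second subspace,
$$\mathcal SG=G+\beta G^T,\qquad \mathcal S^{-1}G=\delta^{-2}(G-\beta G^T),\qquad \langle G^T,G\rangle=0.$$
So (3.3) is exactly $\theta<\delta$. ∎

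**Proposition 3.2.** *Assume (3.2). There is a $p$-homogeneous function $\Phi\in C^2(\mathbb R^{2N})$, positive away from $0$, such that*

$$
Q_\Phi(U;X)\ge c|U|^{p-2}|X|^2
$$

*for all $U$ and all $X=(V,W)$ with $W$ symmetric.*

*Proof.* On a real Euclidean space, the Hessian of $|z|^p/p$ is $|z|^{p-2}(\mathrm{Id}+(p-2)e\otimes e)$, where $e=z/|z|$. We may compute $Q_\Phi$ in any linear coordinates on $\mathbb R^{2N}$, transforming the gradient $X$ and the flux $\mathcal AX$ accordingly.

*Case $\delta>1$.* The map $U\mapsto z_\beta$ is a real-linear isomorphism onto $\mathbb C^N$. Take $\Phi=|z_\beta|^p/p$. By (2.2), $Q_\Phi=|z_\beta|^{p-2}q(V-\beta W)$, and Lemma 3.1 applies.

*Case $\delta<1$.* Use the coordinates $y_1=z_\beta$ and $y_2=z_{-\beta}$, with corresponding gradient variables $Y_1,Y_2$. By (2.2), the fluxes are $T_1=\mathcal K_\beta Y_1$ and $T_2=\mathcal K_{-\beta}Y_2$. Put $r^2=|y_1|^2+|y_2|^2$ and

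$$
\Phi=\frac1p\big(|y_1|^p+|y_2|^p+\eta\,r^p\big).
$$

By Lemma 3.1, the first two terms contribute at least $c_0\sum_i|y_i|^{p-2}|Y_i|^2$ to $Q_\Phi$. The function $r^p/p$ contributes

$$
\begin{aligned}
&r^{p-2}\sum_i\langle T_i,Y_i\rangle+(p-2)r^{p-4}\Big(\sum_iT_i^Ty_i\Big)\cdot\Big(\sum_iY_i^Ty_i\Big)\\
&\qquad\ge\sum_i\big(2c_1r^{p-2}-C_1r^{p-4}|y_i|^2\big)|Y_i|^2
\end{aligned}
$$

for some $c_1,C_1>0$. Choose $C_2>0$ with $C_1s^2\le c_1+C_2s^{p-2}$ for $s\in[0,1]$, and let $\eta=c_0/C_2$. Taking $s=|y_i|/r$, we obtain

$$
Q_\Phi\ge\eta c_1r^{p-2}(|Y_1|^2+|Y_2|^2).\tag{3.5}
$$

*Case $\delta=1$.* Use $y_1=v$ and $y_2=\zeta w$, with $\zeta>0$. By (2.1), the fluxes are $\mathcal K_0Y_1$ and $\mathcal K_0Y_2-\zeta\mathcal MY_1^T$. Take the function of $(y_1,y_2)$ just constructed, with $\beta=0$; it does not depend on $\zeta$. Then (3.5) holds up to an error at most $C\zeta r^{p-2}(|Y_1|^2+|Y_2|^2)$. Choose $\zeta$ small. ∎

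## 4. The energy and its dissipation

Define

$$
h(\rho)=a\gamma\int_1^\rho(\rho-s)s^{\gamma-2}ds\ge0,\qquad E=\int\Big(\frac12\rho|U|^2+h(\rho)\Big),\qquad \mathcal D=\int\mu|\nabla U|^2 .
$$

The continuity equation gives $\frac d{dt}\int h(\rho)=\int u\cdot\nabla P$. Combining this with (3.1) for $\Phi=\frac12|U|^2$ and with (2.3), we find

$$
E'+\int\mu\big(|\nabla u|_{\mathcal M}^2+\delta^2|\nabla w|_{\mathcal M}^2\big)=-\int w\cdot\nabla P\le0 .\tag{4.1}
$$

So $E\le E(0)$. This bounds $\|\nabla\rho^{\alpha-1/2}\|_2$ if $\alpha>\frac12$, and $\|\nabla\log\rho\|_2$ if $\alpha=\frac12$.

We use Trudinger's inequality in the following dilation-invariant form. If $Q\subset\mathbb R^2$ is a square, $g_Q$ is the mean of $g$ on $Q$, and $\|\nabla g\|_{L^2(Q)}\le K$, then

$$
|Q|^{-1}\int_Qe^{|g-g_Q|}\le C(K).\tag{4.2}
$$

We now apply Sobolev embedding if $\alpha>\frac12$. If $\alpha=\frac12$, we apply (4.2) together with $\int\log\rho\le0$. This gives

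$$
\int\rho^q\le C_q\quad(N=2,\ 0<q<\infty),\qquad\int\rho^{6\alpha-3}\le C\quad(N=3).\tag{4.3}
$$

In case (C), the dissipation in (4.1) is not pointwise coercive. The next lemma repairs this.

**Lemma 4.1.** *In case (C), for all $t<T_*$ and $f\in H^1(\mathbb T^2;\mathbb R^2)$,*

$$
\int\mu|\nabla f|^2\le C\int\mu|\mathcal M\nabla f|^2 .
$$

*Proof.* Extend $\mu$ periodically, and let
$$[\mu]_{A_2}=\sup_Q\Big(|Q|^{-1}\int_Q\mu\Big)\Big(|Q|^{-1}\int_Q\mu^{-1}\Big).$$
For squares of side at most $1$, this product is bounded by (4.2) with $g=\log\mu$. For larger squares, each average is at most four times the average over a period cell. Thus $[\mu]_{A_2}\le C$.

The Riesz transforms $R_j$ are bounded on $L^2(\mathbb R^2,\mu\,dx)$, with norm at most $C[\mu]_{A_2}$ [CF, P]. For compactly supported $f$,
$$\sum_{i,j}\partial_i\partial_j(\mathcal M\nabla f)_{ij}=\tfrac12\Delta\operatorname{div}f,\qquad\text{so}\qquad \operatorname{div}f=-2\sum_{i,j}R_iR_j(\mathcal M\nabla f)_{ij}.$$
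Since $\nabla f=\mathcal M\nabla f+\frac12(\operatorname{div}f)\mathbb I$, the inequality holds on $\mathbb R^2$ for such $f$.

For periodic $f$, apply it to $\chi_nf$. Here $0\le\chi_n\le1$ equals $1$ on $[0,n]^2$, vanishes outside $[-1,n+1]^2$, and has uniformly bounded gradient. Divide by $n^2$ and let $n\to\infty$. ∎

Consequently, in all four cases,

$$
E'+c\,\mathcal D\le0,\qquad\int_0^{T_*}\mathcal D\,dt\le C.\tag{4.4}
$$

**Lemma 4.2.** *There is $d_0>0$ such that the following hold at every time.*

1. *If $\mathcal D\le d_0$, then $\frac12\le\rho\le2$ and $\|\rho-1\|_\infty^2+E\le C\mathcal D$.*
2. *If $\mathcal D>d_0$, then $\|\rho\|_\infty^{\gamma-\alpha}\le C\mathcal D$.*

*Proof.* Let $J=\int\rho^{2-\alpha}|w|^4$. Since $\rho^{2-\alpha}w=\alpha\nabla\rho$,

$$
J=-\alpha\int\rho\operatorname{div}(|w|^2w)\le C\int\rho|w|^2|\nabla w|\le CJ^{1/2}\mathcal D^{1/2}.
$$

So $J\le C\mathcal D$. With $f(s)=\int_1^sy^{(3\alpha-6)/4}dy$, this says

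$$
\|\nabla f(\rho)\|_4\le C\mathcal D^{1/4}.\tag{4.5}
$$

(1) The function $f(\rho)$ vanishes somewhere, and $4>N$. Morrey's inequality gives $\|f(\rho)\|_\infty\le C\mathcal D^{1/4}$. Hence $\frac12\le\rho\le2$ if $d_0$ is small.

Since $w$ has mean zero, we then have
$$\|\rho-1\|_\infty\le C\|w\|_4\le C\|\nabla w\|_2\le C\mathcal D^{1/2}.$$
Since $\int\rho U=0$, Poincaré's inequality gives
$$\int\rho|U|^2\le\int\rho\Big|U-\int U\Big|^2\le C\mathcal D.$$
Finally, $h(\rho)\le C(\rho-1)^2$.

(2) Let $M=\max\rho\ge1$. If $N=2$, then (4.3) and (4.5) give

$$
M^\gamma\le1+C\|\nabla\rho^\gamma\|_3\le1+C\|\rho^{\gamma+(2-3\alpha)/4}\|_{12}\|\nabla f(\rho)\|_4\le1+C\mathcal D^{1/4}\le C\mathcal D .
$$

If $N=3$, the $C^{0,1/4}$ seminorm of $f(\rho)$ is at most $C\mathcal D^{1/4}$, while $f(M)-f(M/2)=cM^{(3\alpha-2)/4}$. Therefore $\rho\ge M/2$ on a ball of radius
$$r=\min\{\tfrac12,\ cM^{3\alpha-2}/\mathcal D\}.$$
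By (4.3), $M^{2\alpha-1}r\le C$. So either $M\le C$ or $M^{5\alpha-3}\le C\mathcal D$. Since $\gamma-\alpha\le5\alpha-3$ and $\mathcal D>d_0$, the claim follows. ∎

When $\mathcal D>d_0$, we have $E\le E(0)\mathcal D/d_0$. Thus $E\le C\mathcal D$ at all times, and (4.4) yields

$$
E(t)\le Ce^{-ct}.\tag{4.6}
$$

## 5. Uniform bounds for the density

**Proposition 5.1.** *We have $\sup_{t<T_*}\int\rho|U|^p\le C$ for the following exponents:*

- *$p=1/m$ in cases (A) and (B);*
- *some $p>2$, depending on the data, in case (C);*
- *every $p\in(2,\infty)$ in case (D), with $C$ depending on $p$.*

*Proof.* Let $\mathcal D_p=\int\mu|U|^{p-2}|\nabla U|^2$. We first find a $p$-homogeneous $C^2$ function $\Phi$, comparable to $|U|^p$, with

$$
\int\mu\,Q_\Phi(U;\nabla U)\ge c\,\mathcal D_p .\tag{5.1}
$$

Proposition 3.2 provides it in cases (A), (B) and (D).

In case (C), take $\Phi=|U|^p/p$, and let $\mathcal M$ act on each block of $\nabla U$. By (2.3),

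$$
Q_\Phi\ge|U|^{p-2}\big(c|\mathcal M\nabla U|^2-C(p-2)|\nabla U|^2\big).
$$

The field $F=|U|^{(p-2)/2}U$ satisfies
$$\nabla F=|U|^{(p-2)/2}\big(\nabla U+\tfrac{p-2}2\Pi_U\nabla U\big),$$
where $\Pi_U$ projects each column orthogonally onto the span of $U$. Apply Lemma 4.1 to both blocks of $F$:

$$
\mathcal D_p\le\int\mu|\nabla F|^2\le C\int\mu|U|^{p-2}|\mathcal M\nabla U|^2+C(p-2)^2\mathcal D_p .
$$

The constants here do not depend on $p$. So (5.1) holds when $p-2>0$ is small enough.

Now let $E_p=\int\rho\,\Phi(U)$, and let $I$ denote the right side of (3.1).

If $\mathcal D>d_0$, we use $\nabla P=\frac{a\gamma}\alpha\rho^{\gamma-\alpha}\rho w$ and Lemma 4.2(2):

$$
|I|\le C\|\rho\|_\infty^{\gamma-\alpha}E_p\le C\mathcal DE_p .
$$

If $\mathcal D\le d_0$, we integrate by parts and use Lemma 4.2(1):

$$
|I|=\Big|\int(P-a)\operatorname{div}\partial_v\Phi(U)\Big|\le C\mathcal D^{1/2}\int|U|^{p-2}|\nabla U|\le C\mathcal D^{1/2}\mathcal D_p^{1/2}(1+E_p)^{1/2}.
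$$

In either case (3.1), (5.1) and Young's inequality give
$$E_p'\le C\mathcal D\,(1+E_p).$$
Grönwall's inequality and (4.4) finish the proof. ∎

**Proposition 5.2.** *There are $p>N$ and $C$ such that, on $[0,T_*)$,*

$$
C^{-1}\le\rho\le C,\qquad\|U\|_p\le C.\tag{5.2}
$$

*Proof.* By Proposition 5.1, it suffices to bound $\rho$ above and below.

**Cases (A) and (B).** Here $p=1/m>N$, and (1.3) gives $\|\nabla\log\rho\|_p\le C$. Since $\log\rho$ vanishes somewhere, $\|\log\rho\|_\infty\le C$.

**Case (C).** Let $s=\frac12-\frac1p>0$. Then $\rho|w|^p$ is a constant multiple of $|\nabla\rho^{-s}|^p$. So $\rho^{-s}$ is bounded in $C^{0,2s}$, which gives the lower bound.

If $M=\rho(x_0)$ is the maximum of $\rho$, then
$$\rho^{-s}(x)\le M^{-s}+C|x-x_0|^{2s}.$$
Hence $\rho\ge cM$ on a disc of radius $\frac12M^{-1/2}$. Therefore $cM\le\int\rho^2\le C$, by (4.3).

**Case (D).** By Proposition 5.1 and (4.6),

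$$
4^4\|\nabla\rho^{1/4}\|_4^4=\int\rho|w|^4\le\Big(\int\rho|w|^2\Big)^{1/2}\Big(\int\rho|w|^6\Big)^{1/2}\le Ce^{-ct}.
$$

So $\|\rho^{1/4}-1\|_\infty\le Ce^{-ct}$. This gives the upper bound. It also gives a time $T_1$, depending only on the parameters and the data, such that $\rho\ge\frac12$ whenever $T_1\le t<T_*$.

It remains to consider $t<\min\{T_1,T_*\}$. In this case $\rho D_tv+\nabla P=\operatorname{div}(\rho\nabla v)$, and $P\le C\rho$. Test with $|v|^{q-2}v$, where $q\ge2$:

$$
\begin{aligned}
&\frac1q\frac d{dt}\int\rho|v|^q+\int\rho|v|^{q-2}\big(|\nabla v|^2+(q-2)|\nabla|v||^2\big)\\
&\qquad\le C\int\rho|v|^{q-2}\big(|\nabla v|+(q-2)|\nabla|v||\big).
\end{aligned}
$$

Young's and Hölder's inequalities give, with $C$ independent of $q$,
$$\frac d{dt}\int\rho|v|^q\le Cq^2\Big(\int\rho|v|^q\Big)^{1-2/q}.$$
Thus $(\int\rho|v|^q)^{2/q}\le\|v_0\|_\infty^2+CqT_1\le Cq$. Summing the exponential series, we get $\int\rho\,e^{\eta|v|^2}\le C$ for some $\eta>0$. In particular,

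$$
\int_{\{|v|^2>L\}}\rho|v|^{10}\le Ce^{-cL}\qquad(L\ge0).\tag{5.3}
$$

Let $g=\rho^{-1/2}$ and $F=\int\rho^{-1}=\|g\|_2^2\ge1$. The equation $\rho_t+\operatorname{div}(\rho v)=\Delta\rho$ gives

$$
F'=-2\int\rho^{-3}|\nabla\rho|^2+2\int\rho^{-2}v\cdot\nabla\rho\le-4\|\nabla g\|_2^2+\int\rho^{-1}|v|^2 .
$$

Split the last integral at $|v|^2=L$. On the upper part, write $\rho^{-1}|v|^2=\rho^{-6/5}(\rho|v|^{10})^{1/5}$. Using (5.3) and $\|g\|_3^2\le C\|g\|_2\|g\|_{H^1}$, we obtain

$$
\begin{aligned}
\int\rho^{-1}|v|^2&\le LF+Ce^{-cL}\|g\|_3^{12/5}\\
&\le LF+Ce^{-cL}F^{3/5}\|g\|_{H^1}^{6/5}\\
&\le LF+\|g\|_{H^1}^2+Ce^{-cL}F^{3/2}.
\end{aligned}
$$

Choose $L=c^{-1}\log F$. Then $F'\le CF(1+\log F)$, so $F\le C$ for $t<\min\{T_1,T_*\}$. Finally,

$$
\|\nabla\log\rho\|_4^4=\int|w|^4\le F^{1/2}\Big(\int\rho|w|^8\Big)^{1/2}\le C,
$$

and Morrey's inequality gives the lower bound. ∎

## 6. Higher derivatives and proof of the theorem

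By (5.2) and (4.6), $\|U\|_2^2\le Ce^{-ct}$. In (2.4), the coefficient $b$ is bounded above and below, and $\nabla b=-\frac m\alpha w$. Moreover,

$$
\begin{aligned}
|R|&\le C(|U||\nabla U|+|U|),\\
|\nabla R|&\le C\big(|U||\nabla^2U|+|\nabla U|^2+|\nabla U|+|U|^2\big).
\end{aligned}
$$

For $|\ell|=1,2$, apply $\partial^\ell$ to (2.4) and test with $\partial^\ell U$. This is justified because $U\in L^2_tH^3\cap H_t^1H^1$ locally in time. We use Lemma 2.1 for the principal term, and integrate by parts once in the term containing $R$.

**First derivatives.** The commutator $[\partial^\ell,b]\mathcal LU$ is bounded by $C|U||\nabla^2U|$. Young's inequality gives

$$
\frac d{dt}\|\nabla U\|_2^2+c\|\nabla^2U\|_2^2\le C\big\||U||\nabla U|\big\|_2^2+C\|U\|_2^2 .
$$

Since $p>N$, the embedding $H^2\subset W^{1,2p/(p-2)}$ is compact. So (5.2) gives, for any $\eta>0$,

$$
\big\||U||\nabla U|\big\|_2\le\|U\|_p\|\nabla U\|_{2p/(p-2)}\le\eta\|\nabla^2U\|_2+C_\eta\|U\|_2 .
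$$

Therefore
$$\frac d{dt}\|\nabla U\|_2^2+c\|\nabla^2U\|_2^2\le Ce^{-ct}.$$
Poincaré's inequality now gives $\|U\|_{H^1}\le Ce^{-ct}$, with a smaller $c$.

**Second derivatives.** The commutator is bounded by $C(|U||\nabla^3U|+|\nabla U||\nabla^2U|)$. Hence

$$
\begin{aligned}
&\frac d{dt}\|\nabla^2U\|_2^2+c\|\nabla^3U\|_2^2\\
&\qquad\le C\int\big(|U|^2|\nabla^2U|^2+|\nabla U||\nabla^2U|^2+|\nabla U|^4+|\nabla U|^2+|U|^4\big).
\end{aligned}
$$

Since $\|U\|_{H^1}\le C$, the right side is at most

$$
C\big(\|\nabla^2U\|_4^2+\|\nabla U\|_\infty^2+\|U\|_\infty^2\big)\le C\|U\|_{W^{2,4}}^2\le\eta\|\nabla^3U\|_2^2+C_\eta\|U\|_2^2 .
$$

The last step uses the compact embedding $H^3\subset W^{2,4}$. Arguing as before, we conclude that

$$
\|U(t)\|_{H^2}\le Ce^{-ct}\qquad(0\le t<T_*).
$$

Recall that $u=v-w$ and $\nabla\phi=w$, and that $\phi$ vanishes somewhere. Together with (5.2), this gives

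$$
C^{-1}\le\rho\le C,\qquad\|\rho(t)-1\|_{H^3}+\|u(t)\|_{H^2}\le Ce^{-ct}\qquad(0\le t<T_*).
$$

By Proposition 2.2, the solution can be continued from any $t<T_*$ for a time independent of $t$. Hence $T_*=\infty$. Undoing the normalization of Section 2 proves the theorem. ∎
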